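# A heat-kernel proof of the stability of matter in classical non-abelian gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reuvers, Solovej and Stuart proved stability of matter for colour-charged fermions in a classical Yang–Mills field. We give a one-page proof of their theorem that non-relativistic spinless fermions are stable at every coupling. It uses only the diamagnetic inequality and the Pauli principle. Two short additions give their stability theorems for relativistic, Pauli and Dirac particles and for mixtures. We treat all compact gauge groups and the same non-smooth fields as they do, with better constants and thresholds.

## 1. The model and the results

### The model

We use the general setting of [RSS]. Let $\mathfrak g$ be the Lie algebra of a compact group, with an invariant inner product and an orthonormal basis $(\xi_a)$. The gauge field $A=(A_1,A_2,A_3)$ has components in $L^2_{\rm loc}(\mathbb R^3;\mathfrak g)$. Its curvature is the distribution $F_{jl}=\partial_jA_l-\partial_lA_j+[A_j,A_l]$. When this is a function, we put $|B|^2=\sum_{j<l}|F_{jl}|^2$.

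There are $N$ fermions, divided into species. Species $k$ has a mass, a real charge, and an internal space $\mathbb C^{q_k}$ (spin, colour and flavour). A unitary representation $R_k$ acts on the colour factor, with generators $T^a_k=iR_k(\xi_a)$. Wave functions are antisymmetric within each species. We write $m_i,e_i,T^a_{(i)}$ for the mass, charge and generators of particle $i$.

In any representation $R$, let $p=-i(\nabla+R(A))$. Let $p^2$ be the operator of the closure of the form $\|pu\|^2$ on $C_c^\infty$, and put $|p|=(p^2)^{1/2}$ and $P_t=e^{-tp^2}$. The interaction is built from the Green function in the adjoint representation:

$$
V=2\pi\sum_{i\ne j}e_ie_j\sum_{a,b}K^{ab}(x_i,x_j)\,T^a_{(i)}T^b_{(j)},
\qquad K(x,y)=\int_0^\infty P^{\rm ad}_t(x,y)\,dt .
$$

For a coupling constant $\alpha>0$, the Hamiltonian is

$$
H=\sum_{i=1}^N H^0_i+\alpha V+\frac1{8\pi\alpha}\int|B|^2 .
$$

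Each species has one of four kinetic energies $H^0$:

- *Schrödinger:* $p^2/2m$.
- *Pauli:* $D^*D/2m$, where $D$ is the closure of $\sigma\cdot p$ on $C_c^\infty$.
- *Relativistic spinless:* $\sqrt{p^2+m^2}$.
- *Dirac:* the closure $D$ of $\boldsymbol\alpha\cdot p+\beta m$ on $C_c^\infty$, restricted to its positive spectral subspace. In this case $A$ is assumed smooth, as in [RSS], so that $D$ is self-adjoint.

Put

$$
q=\sum_kq_k,\qquad Q=\max_i|e_i|,\qquad
C=\max_k\Big\|\sum_a(T_k^a)^2\Big\|,\qquad
\tau=\max_k\max_{|\xi|=1}\|R_k(\xi)\|,
$$

and define the effective coupling

$$
z=\alpha\,CQ^2q^{1/3}.
$$

Let $M$ be the largest mass of a Schrödinger or Pauli particle, with $M=0$ if there is none. The bounds below hold for all normalized fermionic states of finite kinetic energy.

**Theorem 1.** *For every $A\in L^2_{\rm loc}$, every $\alpha>0$ and every $N$,*

$$
\sum_i\frac{p_i^2}{2m_i}+\alpha V\ \ge\ -2z^2MN .
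$$

**Theorem 2.** *Consider any mixture of the four kinds of species, and assume:*

1. *$z\le1/3$ if there is a relativistic spinless species;*
2. *$z\le1/6$ if there is a Dirac species;*
3. *$\alpha q\tau^2z\le1/60$ if there is a Pauli or Dirac species.*

*Then $H\ge-18z^2MN$ for every $N$ and every field with $\int|B|^2<\infty$. If there are no Pauli or Dirac species, the bound holds without the field energy, for every $A\in L^2_{\rm loc}$.*

### Previous results

For electric charges, stability of matter is due to Dyson and Lenard [DL], with a shorter proof by Lieb and Thirring [LT]. The relativistic, Pauli and Dirac cases are treated in [FL, LY], [LLS] and [LSS].

For colour charges the theorems are due to Reuvers, Solovej and Stuart [RSS], and theirs is the only earlier proof that I know. Theorems 1 and 2 above contain their Theorems 1, 2, 5, 7 and 9(i), including the extensions of these theorems to non-smooth fields. Section 6 checks this for all values of the parameters. Their instability theorems are separate results and are not treated here.

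In the $SU(2)$ normalization of [RSS], $z=3\alpha Q^2q^{1/3}$ and $\tau=\frac12$. The table compares the coefficients of $-M\alpha^2Q^4N$, and the thresholds for $\alpha$ at the physical charge $Q=\frac12$.

| | [RSS] | This paper |
|---|---|---|
| Schrödinger coefficient, $q=2$ | 184 | 29 |
| Pauli coefficient, $q=4$ | 656 | 409 |
| Pauli threshold, $q=4$ | 0.0600 | 0.118 |
| Relativistic threshold, $q=2$ | 0.0899 | 0.352 |
| Dirac threshold, $q=8$ | 0.0384 | 0.0745 |

### What is new

The proof in [RSS] of the Schrödinger case has three parts. A non-abelian Newton theorem, obtained from a covariant Dirichlet problem, reduces $V$ to a nearest-neighbour potential. A random splitting of the particles reduces that potential to a one-body problem. A Lieb–Thirring inequality, derived from a vector-valued extension of Lieb's proof of the Cwikel–Lieb–Rozenblum (CLR) bound, finishes the argument.

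Our proof of Theorem 1, in Section 3, uses none of these. It works at one heat time $t$ at a time and rests on two observations.

- The interaction at time $t$ is the off-diagonal sum of a positive semidefinite matrix. Each particle therefore costs at most the smaller of its self-energy and twice its absolute interaction with the others.
- These two bounds match the splitting $\Psi=(1-P_s)\Psi+P_s\Psi$. The kinetic energy pays for the self-energy of the first part. The Pauli principle bounds the interaction of the second part by a Gaussian integral.

Section 4 makes the same estimate scale invariant. This replaces the localization of $|p|$, the Lieb–Yau Hardy inequality in a ball and the Daubechies inequality used in [RSS]. In Section 5, a single one-body estimate handles Pauli and Dirac particles together, so the separate running-energy-scale argument for the Pauli operator is not needed. Only that section uses a CLR bound, and we include a short proof of it.

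Several ideas are borrowed. Using positivity at the cost of self-energies goes back to Onsager [O], and decomposing the Coulomb potential by scales to Fefferman and de la Llave [FL]. Freezing one particle and applying the exclusion principle to the others is due to Lévy-Leblond [L]. The scale-dependent splitting into high and low energies is Rumin's [R]; we apply it directly to the $N$-body wave function. An absorption step like the one in Section 4 occurs in [LY, RSS]. Section 5 adapts arguments of [R, F, BKS, LSS].

## 2. The two inputs

Write

$$
g_t(x)=e^{-|x|^2/4t},\qquad h_t=(4\pi t)^{-3/2}g_t,\qquad
d\nu(t)=2\pi h_t(0)\,dt=\frac{dt}{4\sqrt\pi\,t^{3/2}} .
$$

**The diamagnetic inequality** [K, HSU]. In every unitary representation, $P_t$ has a matrix-valued kernel with

$$
\|P_t(x,y)\|\le h_t(x-y). \tag{1}
$$

The block matrix $(P_t(x_i,x_j))_{i,j}$ is positive semidefinite, because $P_t=P_{t/2}P_{t/2}^*$. These facts are standard for smooth $A$. The appendix proves them for all $A\in L^2_{\rm loc}$.

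**The Pauli principle.** If $W\ge0$ is a trace-class one-body operator, then $\sum_iW_i\le\operatorname{Tr}W$ on antisymmetric functions of any number of particles. This is seen in a basis of Slater determinants of eigenvectors of $W$. For several species, the traces add.

We also record two elementary integrals, valid for $E\ge0$:

$$
\int_0^\infty(1-e^{-sE})^2\,\frac{ds}{s^2}=(2\ln2)E,\qquad
\int_0^\infty(1-e^{-sE})^2\,d\nu(s)=\big(1-2^{-1/2}\big)\sqrt E. \tag{2}
$$

## 3. Proof of Theorem 1

Let

$$
n_i(t)=\sum_{j\ne i}g_t(x_i-x_j).
$$

This is a smoothed count of the neighbours of particle $i$ within distance about $\sqrt t$.

**Lemma 3.** *For distinct points $x_1,\dots,x_N$, as matrices,*

$$
V\ge-CQ^2\int_0^\infty\sum_i\min\{1,2n_i(t)\}\,d\nu(t).
$$

*Proof.* Let $\chi$ be a unit vector in the tensor product of the internal spaces. The vectors $v_i=e_i\sum_a\xi_a\otimes T^a_{(i)}\chi$ satisfy $|v_i|^2\le CQ^2$, and

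$$
\langle\chi,V\chi\rangle=2\pi\int_0^\infty\sum_{i\ne j}G_{ij}\,dt,\qquad
G_{ij}=\big\langle v_i,(P_t^{\rm ad}(x_i,x_j)\otimes1)v_j\big\rangle .
$$

Fix $t$. The matrix $G$ is positive semidefinite. By (1), $|G_{ij}|\le c\,g_t(x_i-x_j)$ with $c=CQ^2h_t(0)$.

Call $i$ *crowded* if $2n_i(t)\ge1$. By positivity, the off-diagonal entries with both indices crowded sum to at least $-\sum_{i\text{ crowded}}G_{ii}$, and $G_{ii}\le c$. Every other off-diagonal entry has an uncrowded index, so their absolute values sum to at most $2c\sum_{i\text{ uncrowded}}n_i(t)$. Hence $\sum_{i\ne j}G_{ij}\ge-c\sum_i\min\{1,2n_i(t)\}$. Integrate in $t$. ∎

Now fix a normalized fermionic state $\Psi$, and write $\langle\,\cdot\,\rangle$ for expectations in $\Psi$. Let $P_{s,i}$ be $P_s$ acting on particle $i$. For $\lambda,s,t>0$ define

$$
F_\lambda(t)=\sum_i\big\langle\min\{1,\lambda n_i(t)\}\big\rangle,\qquad
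\Phi(s)=\sum_i\|(1-P_{s,i})\Psi\|^2,
$$

$$
S_j=\sum_{i\ne j}P_{s,i}\,g_t(x_i-x_j)\,P_{s,i}.
$$

Lemma 3 gives

$$
\langle V\rangle\ge-CQ^2\int_0^\infty F_2\,d\nu. \tag{3}
$$

**Lemma 4.** *We have*

$$
F_\lambda(t)^{1/2}\le\Phi(s)^{1/2}+\Big(\lambda\sum_j\langle S_j\rangle\Big)^{1/2}. \tag{4}
$$

*On functions that are fermionic in the particles other than $j$,*

$$
0\le S_j\le q\,(t/2s)^{3/2}. \tag{5}
$$

*Proof.* In the $i$-th term of $F_\lambda$, write $\Psi=(1-P_{s,i})\Psi+P_{s,i}\Psi$, and apply the triangle inequality in $\bigoplus_iL^2$. Bound the minimum by $1$ on the first part and by $\lambda n_i(t)$ on the second. Since $\sum_iP_{s,i}n_i(t)P_{s,i}=\sum_jS_j$, this gives (4).

For (5), freeze the position and the internal index of particle $j$. Then $S_j$ is the sum, over the other particles, of the one-body operator $P_s\,g_t(\cdot-x_j)P_s\ge0$. By (1), the trace of this operator for species $k$ is at most

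$$
q_k\iint g_t(x-x_j)\,h_s(x-y)^2\,dx\,dy=q_k(4\pi t)^{3/2}(8\pi s)^{-3/2}.
$$

The Pauli principle gives (5). ∎

*Proof of Theorem 1.* By Lemma 4,

$$
F_2(t)\le2\Phi(s)+\sqrt2\,qN(t/s)^{3/2}.
$$

Let $a>0$ and $r_0=aq^{-2/3}$, and substitute $t=r^2$. For $r\le r_0$, use this bound with $s=ar$. For $r>r_0$, use $F_2\le N$. With $\mathcal K=\sum_i\langle p_i^2\rangle$, the first integral in (2) gives

$$
\begin{aligned}
2\sqrt\pi\int_0^\infty F_2\,d\nu
&\le2\int_0^\infty\Phi(ar)\frac{dr}{r^2}+\frac{\sqrt2\,qN}{a^{3/2}}\int_0^{r_0}\frac{dr}{\sqrt r}+\frac N{r_0}\\
&=(4\ln2)\,a\mathcal K+(2\sqrt2+1)\frac{q^{2/3}N}{a}
\ \le\ 3a\mathcal K+\frac{4q^{2/3}N}a .
\end{aligned}
$$

Optimizing over $a$ and using $3<\pi$, we get $\int F_2\,d\nu\le2q^{1/3}\sqrt{N\mathcal K}$. By (3), the energy is at least

$$
\frac{\mathcal K}{2M}-2z\sqrt{N\mathcal K}\ \ge\ -2z^2MN. \qquad ∎
$$

Here and below, $\langle V\rangle$ converges absolutely as soon as $\int F_2\,d\nu<\infty$. Indeed, $\|V\|\le CQ^2\int\sum_in_i\,d\nu$ pointwise, and $n_i\le N\min\{1,2n_i\}$.

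## 4. The scale-invariant bound

**Proposition 5.** *For every $A\in L^2_{\rm loc}$, on fermionic states,*

$$
\alpha V\ge-3z\sum_i|p_i| .
$$

*Proof.* We improve (5) by using that $S_j$ is small when particle $j$ has few neighbours.

By (1) and Cauchy–Schwarz, $|P_su|^2\le h_s*|u|^2$. Hence, as one-body operators,

$$
P_s\,g_t\,P_s\le h_s*g_t=\Big(\frac t{t+s}\Big)^{3/2}g_{t+s},
$$

and likewise for translates of $g_t$. Put $\mu=2^{3/2}/q$ and $c=\mu^{-1}(t/s)^{3/2}$. Together with (5), we now have two bounds:

$$
S_j\le c,\qquad S_j\le c\,\mu n_j(t+s).
$$

Split $\Psi=\Psi'+\Psi''$, where $\Psi'=\mathbf 1\{\mu n_j(t+s)\ge1\}\Psi$. Both parts are fermionic in the particles other than $j$. Apply the first bound to $\Psi'$ and the second to $\Psi''$. Since $S_j\ge0$,

$$
\langle S_j\rangle\le2\langle\Psi',S_j\Psi'\rangle+2\langle\Psi'',S_j\Psi''\rangle
\le2c\,\big\langle\min\{1,\mu n_j(t+s)\}\big\rangle .
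$$

Insert this into (4), with $s=\kappa t$:

$$
F_\lambda(t)^{1/2}\le\Phi(\kappa t)^{1/2}+\Big(\frac{2\lambda}{\mu\kappa^{3/2}}\,F_\mu\big((1+\kappa)t\big)\Big)^{1/2}. \tag{6}
$$

Fix $\varepsilon>0$ and let $J_\lambda=\int_\varepsilon^\infty F_\lambda\,d\nu$. This is finite because $F_\lambda\le N$. By (2),

$$
I:=\int_0^\infty\Phi\,d\nu\le0.3\sum_i\langle|p_i|\rangle .
$$

Taking norms in $L^2((\varepsilon,\infty),d\nu)$ in (6) and rescaling $t$, we obtain

$$
J_\lambda^{1/2}\le\kappa^{1/4}I^{1/2}+\Big(\frac{2\lambda\sqrt{1+\kappa}}{\mu\kappa^{3/2}}\Big)^{1/2}J_\mu^{1/2}. \tag{7}
$$

We use (7) twice. With $\lambda=\mu$ and $\kappa=8$, it gives $J_\mu^{1/2}\le1.69\,I^{1/2}+0.515\,J_\mu^{1/2}$. Hence $J_\mu^{1/2}\le3.5\,I^{1/2}$.

With $\lambda=2$ and $\kappa=16q^{2/3}$, the quantity in parentheses is at most $\frac{\sqrt{34}}{64}q^{1/3}\le(0.31)^2q^{1/3}$. Hence

$$
J_2\le(2+0.31\cdot3.5)^2q^{1/3}I\le10\,q^{1/3}I\le3q^{1/3}\sum_i\langle|p_i|\rangle .
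$$

Let $\varepsilon\to0$ and use (3). ∎

## 5. Spin

This section concerns one particle of a fixed species $k$. We first prove a CLR bound by the argument of Rumin and Frank [R, F], with the heat semigroup in place of spectral projections.

**Lemma 6.** *Let $0\le U\in L^{3/2}$. If $\|pu\|^2\le\int U|u|^2$ on a $d$-dimensional subspace of the form domain of $p^2$, then $d\le0.145\,q_k\int U^{3/2}$.*

*Proof.* For $f\in L^1\cap L^2$, (1) gives $\langle f,P_tf\rangle\le(4\pi t)^{-3/2}\|f\|_1^2$. Thus $p^2$ has trivial kernel, and

$$
\big\||p|^{-1}P_sf\big\|^2=\int_{2s}^\infty\langle f,P_tf\rangle\,dt\le\sqrt2\,(4\pi)^{-3/2}s^{-1/2}\|f\|_1^2 .
$$

Choose a basis $u_1,\dots,u_d$ of the subspace such that the $|p|u_n$ are orthonormal. By Bessel's inequality, the right side above also bounds $\sum_n|\langle f,P_su_n\rangle|^2$. Take $f$ to be a basis vector of $\mathbb C^{q_k}$ times the $L^1$-normalized indicator of a ball shrinking to $x$. Summing over the basis vectors gives, for a.e. $x$,

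$$
\sum_n|P_su_n(x)|^2\le a\,s^{-1/2},\qquad a=\sqrt2\,(4\pi)^{-3/2}q_k .
$$

Let $\rho=\sum_n|u_n|^2$. By (2) and the triangle inequality at each point $x$,

$$
(2\ln2)\,d=\int_0^\infty\sum_n\|(1-P_s)u_n\|^2\frac{ds}{s^2}
\ge\int\!\!\int_0^\infty\big(\sqrt{\rho}-\sqrt a\,s^{-1/4}\big)_+^2\,\frac{ds}{s^2}\,dx
=\frac1{15a^2}\int\rho^3 .
$$

By the hypothesis and Hölder's inequality, $d\le\int U\rho\le\|U\|_{3/2}\,(30a^2d\ln2)^{1/3}$. Therefore $d\le a\sqrt{30\ln2}\int U^{3/2}$, and $a\sqrt{30\ln2}<0.145\,q_k$. ∎

**Proposition 7.** *Let $\int|B|^2<\infty$, and let $D$ be the operator of a Pauli or Dirac species. There is an operator $W\ge0$ such that, as forms,*

$$
|p|\le2|D|+W,\qquad\operatorname{Tr}W\le0.79\,q_k\tau^2\int|B|^2 .
$$

*Proof.* For $u\in C_c^\infty$, expanding the square and integrating by parts gives the Lichnerowicz identity

$$
\|\sigma\cdot p\,u\|^2=\|pu\|^2-\sum_{j<l}\langle u,\sigma_j\sigma_lR_k(F_{jl})u\rangle .
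$$

This is valid for $A\in L^2_{\rm loc}$, since the derivatives of $A$ are only tested against the smooth matrix $uu^*$. For the Dirac operator the same identity holds with Dirac matrices and an extra term $m^2\|u\|^2$. In both cases,

$$
\|Du\|^2\ge\|pu\|^2-\int b|u|^2,\qquad b=\sqrt3\,\tau|B|\in L^2 . \tag{8}
$$

By (1), $\|bP_t\|\le\|b\|_2(8\pi t)^{-3/4}$, so $\|b(p^2+E)^{-1}\|\to0$ as $E\to\infty$. Hence $3p^2-4b$ is self-adjoint and bounded below, with the same form domain as $p^2$. Let $X\ge0$ be its negative part, which is bounded, and let $L=4D^*D$. Since $p^2=4(p^2-b)-(3p^2-4b)$, (8) gives the form inequality

$$
p^2\le L+X, \tag{9}
$$

first on $C_c^\infty$ and then, by closure, on the domain of $D$.

Let $\omega>0$. On the spectral subspace where $X>\omega^2$, we have $\|pu\|^2\le\frac13\int(4b-\omega^2)_+|u|^2$. By Lemma 6, $X$ is compact, and its eigenvalues $\eta_1\ge\eta_2\ge\dots$ satisfy

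$$
\begin{aligned}
\sum_n\sqrt{\eta_n}=\int_0^\infty\#\{n:\eta_n>\omega^2\}\,d\omega
&\le\frac{0.145\,q_k}{3^{3/2}}\int\!\!\int_0^\infty(4b-\omega^2)_+^{3/2}\,d\omega\,dx\\
&=\frac{0.145\,\pi q_k}{\sqrt3}\int b^2\ \le\ 0.79\,q_k\tau^2\int|B|^2 .
\end{aligned}
$$

It remains to take the square root of (9). This step is a case of the Birman–Koplienko–Solomyak inequality [BKS], and we prove it directly. Put $Z=(L+\omega^2)^{-1/2}$ and $Y=ZXZ$. By (9), $(p^2+\omega^2)^{-1}\ge Z(1+Y)^{-1}Z$. Equivalently,

$$
\frac{p^2}{p^2+\omega^2}\le\frac L{L+\omega^2}+W_\omega,\qquad
W_\omega=\omega^2Z\frac Y{1+Y}Z\ge0 .
$$

Since $\|Z\|\le1/\omega$, the $n$-th eigenvalue of $Y$ is at most $\eta_n/\omega^2$, and $\operatorname{Tr}W_\omega\le\sum_n\eta_n/(\eta_n+\omega^2)$. Integrate over $\omega$, using

$$
\sqrt E=\frac2\pi\int_0^\infty\frac{E}{E+\omega^2}\,d\omega .
$$

This gives $|p|\le2|D|+W$, where $W=\frac2\pi\int_0^\infty W_\omega\,d\omega$ and $\operatorname{Tr}W\le\sum_n\sqrt{\eta_n}$. ∎

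## 6. Proof of Theorem 2

By Proposition 7, every state of finite kinetic energy has $\sum_i\langle|p_i|\rangle<\infty$. Propositions 5 and 7, with the Pauli principle applied to $W$, give

$$
\alpha V\ge-3z\sum_{i\text{ spinless}}|p_i|-6z\sum_{i\text{ with spin}}|D_i|-2.37\,zq\tau^2\int|B|^2 .
$$

The last term is absent if there are no Pauli or Dirac species. Otherwise the field energy pays for it, by condition 3 and $8\pi\cdot2.37<60$. What remains is a sum of one-body operators, each bounded below by the spectral theorem:

$$
\frac{p^2}{2m}-3z|p|\ge-\frac92mz^2,\qquad
\frac{|D|^2}{2m}-6z|D|\ge-18mz^2,
$$

$$
\sqrt{p^2+m^2}-3z|p|\ge0,\qquad D-6z|D|\ge0 .
$$

The third inequality uses condition 1. The fourth holds on the positive spectral subspace of the Dirac operator, by condition 2. Summing over the particles proves the theorem. ∎

### Comparison with the hypotheses of [RSS]

In our notation, the conditions and constants of [RSS, Theorem 9(i) and its proof] are as follows. They include the $SU(2)$ theorems. Here $L_D=\frac{3\pi}{16}\cdot0.116$.

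- **Schrödinger.** Their bound is $-cz^2MN$ with $c=11.61\,(8\pi\cdot0.0464)^{2/3}>12.8$. Theorem 1 has $c=2$.
- **Pauli, possibly with Schrödinger species.** Their hypothesis implies $\alpha q\tau^2z\le0.431/(32\pi)<1/233$, and their constant is $c=28.9$. Theorem 2 has $c=18$.
- **Relativistic spinless.** They obtain $H\ge0$, without the field energy, for $z\le0.085$.
- **Dirac, possibly with relativistic spinless species.** They obtain $H\ge0$ when $\theta=z/0.085<1$ and $24\pi L_D\,\alpha q\tau^2\le(1-\theta^2)^{3/2}$. Since $\theta(1-\theta^2)^{3/2}<0.325$, this implies $\alpha q\tau^2z<1/185$.
- **Relativistic and non-relativistic species together.** They assume $z\le0.0425$ and, if some species has spin, $24\pi L_D\,\alpha q\tau^2\le(3/4)^{3/2}$. These two conditions again imply $\alpha q\tau^2z<1/185$. Their constant is $c=2/0.085^2>276$.

In every case their hypotheses imply ours, and our conclusion implies theirs.

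## Appendix. The diamagnetic inequality for $A\in L^2_{\rm loc}$

This is Kato's argument [K], written for quadratic forms. It is needed only for non-smooth fields. Write $\nabla_A=\nabla+R(A)$.

Let $u\in C_c^\infty$, $0\le\varphi\in C_c^\infty$ and $\varepsilon>0$. Put $w=(|u|^2+\varepsilon^2)^{1/2}$ and $v=\varphi u/w$. Since $R(A)$ is anti-Hermitian, $w\nabla w=\operatorname{Re}\langle u,\nabla_Au\rangle$ pointwise, so $|\nabla w|\le|\nabla_Au|$. The product rule gives

$$
\operatorname{Re}\langle\nabla_Av,\nabla_Au\rangle
=\nabla\varphi\cdot\nabla w+\frac\varphi w\big(|\nabla_Au|^2-|\nabla w|^2\big),\qquad
|\nabla_Av|\le|\nabla\varphi|+\frac{2\varphi}\varepsilon|\nabla_Au| .
$$

In particular,

$$
-\int w\,\Delta\varphi\le\operatorname{Re}\int\langle\nabla_Av,\nabla_Au\rangle . \tag{10}
$$

This extends to every $u$ in the form domain. Indeed, let $u_n\in C_c^\infty$ converge to $u$ in form norm. The corresponding $v_n$ converge to $v$ in $L^2$ and are bounded in form norm, so they converge weakly in the form domain. Both sides of (10) therefore converge.

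Take $u=(p^2+E)^{-1}f$ with $E>0$. The right side of (10) is then at most $\int\varphi\,(|f|-E|u|^2/w)$. Letting $\varepsilon\to0$ gives

$$
\int|u|\,(-\Delta+E)\varphi\le\int\varphi|f| .
$$

By density this holds for all $0\le\varphi\in H^2$. Choosing $\varphi=(-\Delta+E)^{-1}\psi$ with $0\le\psi\in L^2$, we get

$$
|(p^2+E)^{-1}f|\le(-\Delta+E)^{-1}|f| .
$$

Iterating, and using the strong limit $P_t=\lim_n(1+tp^2/n)^{-n}$, we obtain $|P_tf|\le h_t*|f|$.

Thus $P_t$ is bounded from $L^1$ to $L^\infty$, so it has a bounded kernel by the Dunford–Pettis theorem. Let $k_t(x,y)$ be the limit of the averages of this kernel over products of balls of radius $1/n$ around $x$ and $y$. Put $k_t(x,y)=0$ where the limit does not exist. By Lebesgue's differentiation theorem, $k_t$ is a kernel of $P_t$. It is jointly measurable in $(t,x,y)$, and $\|k_t(x,y)\|\le h_t(x-y)$ everywhere. Finally,

$$
P_t(x,y):=\int k_{t/2}(x,y')\,k_{t/2}(y,y')^*\,dy'
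$$

is a kernel of $P_t$ that satisfies (1) at all points and has the positivity property stated in Section 2. ∎
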